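\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Bounded nonpositive curvature and amenable groups]
{Classification of manifolds of bounded nonpositive curvature with amenable fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to diffeomorphism the complete manifolds with $-1\le\sec\le 0$ and finitely generated amenable fundamental group. They are the vector bundles over closed flat manifolds, and the products of $\R$ with those vector bundles over closed infrasolvmanifolds that are induced from equivariant bundles with connection over a Euclidean space.
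\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be an amenable, discrete, torsion free group of isometries of a Hadamard manifold $X$. By~\cite{BS, AB}, $\G$ preserves a flat or fixes a point at infinity. In the first case $X/\G$ is a vector bundle over a closed flat manifold, and M.~Anderson~\cite{And} showed that all such bundles occur with $-1\le\sec\le 0$.

The second case is understood when the curvature is negatively pinched. Then a parabolic $\G$ is finitely generated and virtually nilpotent~\cite{Bow}, and I.~Belegradek and V.~Kapovitch~\cite{BK} proved that $X/\G$ is the product of $\R$ and a flat Euclidean bundle over a closed infranilmanifold. They noted that this fails for $-1\le \sec\le 0$. They also asked whether nonpositive curvature allows more exotic topology, such as thickenings of a torus that are not vector bundles. Here we give the classification for $-1\le\sec\le 0$.

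A closed {\it infrasolvmanifold} is the quotient of a simply-connected solvable Lie group $S$ by a torsion free cocompact discrete subgroup of $S\rtimes K$, where $K\subset\mathrm{Aut}(S)$ is compact. Let $B$ be such a manifold and $\G=\pi_1(B)$. We call a vector bundle over $B$ {\it semiflat} if it is isomorphic to $(f^*V)/\G$, where $f\colon\tilde B\to E$ is an equivariant map to a Euclidean space with an isometric $\G$-action, and $V$ is a $\G$-equivariant Euclidean vector bundle over $E$ with an invariant metric connection. The action on $E$ need not be faithful or discrete. Flat Euclidean bundles correspond to $\dim E=0$.

\begin{thm}\label{main}
Let $M$ be a connected smooth manifold whose fundamental group is finitely generated and amenable. The following are equivalent:
\begin{enumerate}
\item $M$ carries a complete metric with $-1\le\sec\le 0$;
\item $M$ is diffeomorphic to the total space of a vector bundle over a closed flat manifold, or to the product of $\R$ and the total space of a semiflat bundle over a closed infrasolvmanifold.
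\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is a soul theorem and takes up Sections~\ref{sec: flat}--\ref{sec: top}. The converse is an explicit construction, which on the products with $\R$ gives strictly negative curvature. Since flats in negative curvature are points or lines, we get the following.

\begin{cor}
A manifold of dimension $\ge 2$ with finitely generated amenable fundamental group carries a complete metric with $-1\le\sec<0$ if and only if it is the M\"obius band, or the product of $\R$ and the total space of a semiflat bundle over a closed infrasolvmanifold.
\end{cor}

\begin{cor}\label{cor: groups}
A finitely generated amenable group is the fundamental group of a complete manifold with $-1\le\sec\le 0$ if and only if it is torsion free and virtually polycyclic.
\end{cor}

\begin{cor}\label{cor: horo}
A closed manifold with amenable fundamental group is the quotient of a horosphere in a Hadamard manifold with $\sec\ge -1$ by a discrete torsion free group of ambient isometries if and only if it is diffeomorphic to an infrasolvmanifold.
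\end{cor}

In particular, none of the exotic manifolds described in~\cite[Section 3]{BK} carries a complete metric of bounded nonpositive curvature. We do not settle the question of~\cite{BK} for metrics with no lower curvature bound.

Every bundle over a closed flat manifold is semiflat, but in general semiflatness is a real restriction. A nilpotent group of Euclidean isometries acts by translations on some invariant affine subspace. So by Chern--Weil theory, the real Pontrjagin classes of a semiflat bundle over a nilmanifold lie in the subalgebra generated by $H^1$. For a $5$-dimensional Heisenberg nilmanifold this subalgebra vanishes in degree four, while $H^4\neq 0$. Hence a bundle over it with $p_1\ne 0$ in real cohomology has no complete metric with $-1\le\sec\le0$, even after multiplication by $\R^k$.

Unlike in the pinched case, finite generation has to be assumed; see Section~\ref{sec: fg}.

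The closest results to Corollary~\ref{cor: groups} that we know of are the following. P.-E.~Caprace and N.~Monod~\cite{CM} describe amenable isometry groups of proper CAT(0) spaces whose full isometry group is cocompact. R.~Ji and Y.~Wu~\cite{JW} prove virtual nilpotence of cusp groups for visibility manifolds of bounded curvature. Fixed point theorems for amenable groups in finite dimensions are found in~\cite{HIJKW}. The topology of open nonpositively curved manifolds is surveyed in~\cite{Bel}.

\section{Outline of the proof of $(1)\Rightarrow(2)$}

The argument of~\cite{BK} rests on exponential convergence of asymptotic rays, which makes $\G$ virtually nilpotent and provides Bowditch's flat connection. Neither is available to us.

Instead we move base points to infinity so that in a limit $(Y,G)$ of $(X,\G)$ the group $\G$ preserves a flat $F$. The limit group $G$ is usually much larger than the image of $\G$, and it moves $F$. The key observation is that $F$ is a section of a $G$-equivariant $1$-Lipschitz map. This forces the translates of $F$ to be equal or disjoint, so they sweep out a submanifold of $Y$.

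Transplanting that submanifold to $X/\G$ gives a closed submanifold $O$ to which the fibration theorem of collapsing theory applies. The inclusion of $O$ need not be $\pi_1$-injective. However $\pi_1(O)\to\G$ splits, and the splitting is realized by an embedded infrasolvmanifold $B\subset O$. The normal bundle of $B$ comes from $F$, and is therefore semiflat.

For a suitable fixed point at infinity, a packing argument shows that the Busemann flow is transverse to $B$ and splits $X/\G$ as $N\times\R$ with $B\subset N$. Finally, $N\times\R$ is the normal bundle of $B$ for topological reasons.

In Sections~\ref{sec: flat}--\ref{sec: top} we assume that $M=X/\G$ satisfies (1) and has dimension $n$. If $\G$ preserves a flat, then by Bieberbach's theorem it acts cocompactly on a subflat, whose normal exponential map gives (2). So we also assume that {\it $\G$ preserves no flat in $X$}. Then $\G$ fixes a point $\zeta$ at infinity, which is arbitrary until Section~\ref{sec: line}.

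Let $b$ be a Busemann function of $\zeta$. It is $C^2$ with $0\le\Hess b\le 1$~\cite{HI}. The flow $\Phi_t$ of $-\nabla b$ is $1$-Lipschitz for $t\ge0$ and commutes with $\G$. Define the homomorphism $\chi\colon\G\to\R$ by $b(\g x)=b(x)-\chi(\g)$.

\section{An invariant flat in the limit}\label{sec: flat}

By~\cite[Theorem 1.12]{CFG}, $X$ has a $\G$-invariant metric $g'$ that is uniformly $C^1$-close to the given one, and whose curvature has all covariant derivatives bounded. Its injectivity radius is bounded below, because volumes of unit balls are.

Let $x_i\in X$ be a sequence along which each element of $\G$ has bounded displacement. After passing to a subsequence, $(X,g',x_i)$ converges smoothly to a pointed manifold $(Y,g',y)$, and $\G$ converges to a closed group $G$ of isometries of $Y$. For large $i$ we identify compact subsets of $Y$ with subsets of $X$. Constant sequences define a homomorphism $\rho\colon\G\to G$. The identity component of $G$ is nilpotent by the Margulis lemma; see~\cite[Theorem 4.1]{FY}.

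The original distance of $X$ converges to a $G$-invariant distance on $Y$, and metric notions in $Y$ refer to it unless $g'$ is mentioned. It is CAT(0) and has curvature $\ge -1$. Its geodesics do not branch and are uniformly $C^{1,1}$.

We call $(Y,G,\rho)$ a {\it limit}. If base points in $Y$ move so that elements of $\rho(\G)$ have bounded displacement, then by a diagonal argument the resulting $\G$-space is again a limit.

\begin{prop}\label{prop: flat}
There are a limit $(Y,G,\rho)$, a Euclidean space $E$ with an isometric $\G$-action, an equivariant isometric embedding $\phi\colon E\to Y$, an equivariant $1$-Lipschitz map $p\colon X\to E$, and a vector $e$ with $|e|\le 1$, such that:
\begin{enumerate}
\item[(a)] the identity component of the closure $\bar\G$ of $\G$ in $\Iso(E)$ is the group of translations by a subspace $E_0$, and $\G$ acts on $\bar E=E/E_0$ through a crystallographic group $\Pi$;
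\item[(b)] $p(\Phi_tx)=p(x)+te$, and $\langle\g v-v,e\rangle=\chi(\g)$ for all $v\in E$, $\g\in\G$.
\end{enumerate}
\end{prop}

\begin{proof}
We refine the fixed point as in~\cite{AB}. Move the base point along a ray to $\zeta$; displacements do not increase. In the limit the ray becomes a line. Its parallel set $\R\times Y_1$ is $\G$-invariant, and $\G$ translates the first factor by $\chi$. The maps $\Phi_t$ subconverge to an equivariant $1$-Lipschitz map $X\to\R\times Y_1$ with first coordinate $-b$, up to a constant.

Suppose a limit contains an invariant closed convex set $\R^j\times Y_j$. By~\cite{AB}, an amenable group acting on a proper CAT(0) space preserves a flat or fixes a point at infinity. If $\G$ fixes a point at infinity of $Y_j$, repeat the construction with this point. We get a new limit containing $\R^{j+1}\times Y_{j+1}$, and an equivariant $1$-Lipschitz map $\R^j\times Y_j\to\R^{j+1}\times Y_{j+1}$ that preserves the first $j$ coordinates.

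Since $j\le n$, at some stage $Y_j$ contains an invariant flat $P$. Let $E$ be a minimal invariant affine subspace of $\R^j\times P$. Let $p$ be the composite of the above maps with the nearest point projections to $\R^j\times P$ and then to $E$. Then (b) holds, where $e$ is the projection to $E$ of the first coordinate vector.

The closure of $\rho(\G)$ maps properly onto $\bar\G$, so the identity component of $\bar\G$ is nilpotent. A connected nilpotent group of Euclidean isometries is abelian. It acts by translations on the affine subspace where all its elements have minimal displacement. This subspace is $\G$-invariant, hence equal to $E$. Now the discrete group $\bar\G/E_0$ acts properly on $\bar E$ with no invariant proper affine subspace. By Bieberbach's theorem it acts cocompactly, which proves (a).
\end{proof}

Set $F=\phi(E)$. Moving $x_i$ by a bounded amount, we assume $y\in F$. Note that $\G$ acts cocompactly on $E$.

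\section{Sweeping out a submanifold}

\begin{lem}\label{lem: section}
There are a continuous homomorphism $\theta\colon G\to\bar\G$ and a $\theta$-equivariant $1$-Lipschitz map $p_\infty\colon Y\to E$ with $p_\infty\circ\phi=\mathrm{id}$. The map $p_\infty$ is a limit of $\G$-equivariant maps $p-c_i$, where $c_i$ are constant vectors.
\end{lem}

\begin{proof}
The generators of $\G$ have bounded displacement at $p(x_i)$. Therefore $p(x_i)$ is at bounded distance from a vector $c_i$ fixed by the linear parts of all elements of $\G$. The maps $p-c_i$ are equivariant and subconverge to a $1$-Lipschitz $\G$-equivariant map $p_\infty$.

The vector field $w=p_\infty\circ\phi-\mathrm{id}$ on $E$ is $\G$-invariant, hence bounded. As $p_\infty\circ\phi$ is $1$-Lipschitz, $\mathrm{div}\,w\le 0$ almost everywhere. The averages of $\mathrm{div}\,w$ over large balls tend to zero, so $\mathrm{div}\,w=0$ by invariance and cocompactness. A linear map of $E$ with norm $\le 1$ and trace $\dim E$ is the identity. Thus $w$ is constant, and we absorb it into $c_i$.

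If $\g_i\to g\in G$, then the $\g_i$ are bounded in $\Iso(E)$. Any limit point $\theta(g)$ satisfies $\theta(g)\circ p_\infty=p_\infty\circ g$, and this determines $\theta(g)$ since $p_\infty$ is onto.
\end{proof}

Let $H$ be the stabilizer of $F$ in $G$. Then $\theta(H)$ is closed and contains the image of $\G$, so $\theta(H)=\bar\G$.

\begin{prop}\label{prop: sweep}
The map $G\times_HE\to Y$ given by $[g,v]\mapsto g\phi(v)$ is a proper $C^1$-embedding.
\end{prop}

\begin{proof}
The map $\phi$ is $C^1$, because its partial derivatives are velocities of geodesics and hence continuous. Properness holds since $G$ acts properly on $Y$ and $H$ acts cocompactly on $E$.

Suppose $z\in F\cap gF$. The map $p_\infty$ takes both flats isometrically onto $E$. Lift one half of a line through $p_\infty(z)$ to $F$, and the other half to $gF$. Since $p_\infty$ is $1$-Lipschitz, the result is a geodesic. Geodesics do not branch, so it lies in $F$. Thus $gF=F$, and our map is injective.

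To see that it is an immersion, let $Z$ be an element of the Lie algebra of $G$ whose vector field is tangent to $F$ at $z$. We must show that $Z$ is tangent to $H$. Applying the Lipschitz map $p_\infty$ gives $Z(z)=d\phi(d\theta(Z))$, where $d\theta(Z)\in E_0$. Choose $Z'$ in the Lie algebra of $H$ with $d\theta(Z')=d\theta(Z)$. The flow of $Z-Z'$ fixes $z$, so by the previous paragraph it lies in $H$.
\end{proof}

Denote the image by $\Omega=G\cdot F$. Mollifying $\phi$ by means of the $g'$-center of mass gives a smooth $H$-equivariant map $\phi'$, as $C^1$-close to $\phi$ as we wish. By cocompactness, $\Omega'=G\cdot\phi'(E)$ is a smooth submanifold $C^1$-close to $\Omega$. We always fix $\phi'$ first and then take $i$ large. The next lemma is a version of the averaging of almost invariant submanifolds, cf.~\cite{Wei}.

\begin{lem}
There are $\G$-invariant closed smooth submanifolds $\Omega_i\subset X$ that lie within a bounded distance of $\G x_i$ and converge smoothly to $\Omega'$.
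\end{lem}

\begin{proof}
We use the metric $g'$. Let $h$ be a smooth $G$-invariant function on $Y$ that equals $\frac12 d(\cdot,\Omega')^2$ near $\Omega'$ and is bounded away from zero elsewhere. Choose $R$ so that $G\cdot B(y,R)$ contains the $1$-neighborhood of $\Omega'$. Let $\psi\ge0$ be a cutoff function equal to $1$ on $B(y,2R)$ and supported in $B(y,3R)$. On $\G\cdot B(x_i,R)$ set
\[
h_i(x)=\sum_{\g\in\G}\psi(\g x)h(\g x)\Big/\sum_{\g\in\G}\psi(\g x).
\]
By volume comparison, the number of nonzero terms is at most a constant times the denominator. On $B(y,R)$ we have $h\circ\g-h\to0$ smoothly, uniformly over these terms. Hence the invariant functions $h_i$ converge smoothly to $h$.

Near $\Omega'$ the eigenvalues of $\Hess h$ are close to $0$ or $1$. Project $\nabla h$ to the sum of the eigenspaces of the second kind. The resulting section vanishes exactly on $\Omega'$, and does so transversally. Let $\Omega_i$ be the zero set of the corresponding section for $h_i$ in a small sublevel set of $h_i$.
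\end{proof}

\section{The soul}\label{sec: soul}

Let $O=\Omega_i/\G$, a closed submanifold of $M$. Let $\G^+\subset\G$ and $G^+\subset G$ be the preimages of the lattice of translations $\Pi^+\subset\Pi$.

Since $\theta(H)=\bar\G$, the kernel of $G\to\Pi$ is transitive on the fibers of $\Omega'\cong G\times_HE\to\bar E$. So $\Omega'/G^+$ is the torus $\mathbb T=\bar E/\Pi^+$ with some Riemannian metric. With the metrics induced by $g'$, the manifolds $\Omega_i/\G^+$ have uniform bounds on curvature and its derivatives. They converge to $\mathbb T$, equivariantly for the finite group $\Pi/\Pi^+$, which acts freely on them. In particular they are connected for large $i$.

We apply the equivariant fibration theorem of~\cite{Fuk} and~\cite[Theorems 2.6 and 3.7]{CFG}. It says that for large $i$ the Gromov--Hausdorff approximation $\Omega_i/\G^+\to\mathbb T$ is close to an equivariant smooth fiber bundle, whose fibers are infranilmanifolds with smoothly varying affine structures preserved by $\Pi/\Pi^+$. This bundle map is close to the map induced by $p-c_i$.

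On the universal cover $\tilde O$ the conclusion reads as follows. Let $\hat\G=\pi_1(O)$, and let $q\colon\hat\G\to\G$ be induced by the inclusion. The kernel of $\hat\G\to\G\to\Pi$ contains a finitely generated nilpotent subgroup $\Lambda$ of finite index, normal in $\hat\G$. The action of $\Lambda$ extends to an action of its Malcev completion $L$, which is normalized by $\hat\G$ and makes $\tilde O$ an equivariant principal $L$-bundle over $\bar E$. In particular $O$ is aspherical and $\hat\G$ is virtually polycyclic. The link between such collapse and infrasolvmanifolds is due to W.~Tuschmann~\cite{Tus}.

\begin{lem}\label{lem: split}
The group $\G$ is virtually polycyclic, and $q$ has a right inverse.
\end{lem}

\begin{proof}
The generators of $\G$ preserve the connected set $\phi'(E)$, so for large $i$ they preserve a component of $\Omega_i$. Hence $q$ is onto, and $\G$ is virtually polycyclic.

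Let $B=U/\G$ be the infrasolvmanifold with fundamental group $\G$ described in Appendix~\ref{app}. Fix an equivariant map $f\colon U\to E$ and a compactly supported function $\sigma\ge 0$ on $U$ whose $\G$-translates sum to $1$. For $u\in U$, take the center of mass of the points $\g\,\phi'f(\g^{-1}u)\in X$ with weights $\sigma(\g^{-1}u)$, and project it to $\Omega_i$. This defines equivariant maps $f_i\colon U\to\Omega_i$. They converge to $\phi'\circ f$ on compact sets, since each compact set involves only finitely many $\g$. The induced map $B\to O$ gives a right inverse of $q$.
\end{proof}

We use this right inverse to regard $\G$ as a subgroup of $\hat\G$.

\begin{prop}\label{prop: soul}
The map $B\to O$ induced by $f_i$ is homotopic to a smooth embedding whose normal bundle is a flat Euclidean bundle.
\end{prop}

\begin{proof}
Let $\Delta=\Lambda\cap\G$ and $Q=\Lambda\cap\ker q$. These have finite index in $\ker(\G\to\Pi)$ and $\ker q$ respectively, so their Malcev completions satisfy $L=L_Q\rtimes L_\Delta$. By Lemma~\ref{lem: hull}(c), $U$ is an equivariant principal $L_\Delta$-bundle over $\bar E$.

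We follow the uniqueness argument for Seifert fiberings~\cite{KLR}. Consider the bundle over $\bar E$ whose fiber consists of the $L_\Delta$-equivariant maps from the fiber of $U$ to the fiber of $\tilde O$. Its fibers are copies of $L$, and $\G/\Delta$ acts on it properly, by affine maps on the fibers. A finite group of affine maps of $L$ has a nonempty fixed set, which is a coset of a connected subgroup and so is contractible. By equivariant obstruction theory the bundle has a smooth invariant section. This is a map $\iota\colon U\to\tilde O$ that is equivariant for $\G$ and $L_\Delta$. Since $O$ is aspherical, the induced map $B\to O$ lies in the required homotopy class.

The composite $U\to\tilde O\to\tilde O/L_Q$ is a map of principal $L_\Delta$-bundles, hence a diffeomorphism. The finite group $(\ker q)/Q$ acts on $\tilde O/L_Q$ preserving the fibers. Being normal in $\hat\G/Q$, it commutes with a finite index subgroup of $\Delta$, and therefore with $L_\Delta$. So it acts on each fiber by translations of finite order, that is, trivially. Thus $\tilde O\to\tilde O/L_Q$ descends to a smooth left inverse of $B\to O$, and the latter is an embedding.

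The $L_Q$-action identifies the normal bundle with the flat bundle given by the adjoint action of $\G$ on the Lie algebra of $L_Q$. Now use Lemma~\ref{lem: hull}(a).
\end{proof}

We have found a submanifold $B\subset M$ whose inclusion is a homotopy equivalence.

\section{Splitting off a line}\label{sec: line}

Now that $\G$ is known to be virtually polycyclic, we can choose $\zeta$ with more care.

\begin{lem}\label{lem: zeta}
There are a free abelian normal subgroup $A\subset\G$ and a $\G$-fixed point $\zeta$ at infinity such that a finite index subgroup of $\G$ acts diagonalizably on $A\otimes\mathbb C$, and $\chi$ vanishes on the centralizer of $A$.
\end{lem}

\begin{proof}
We first find such an $A$ containing a parabolic isometry. If $\G$ is virtually abelian, take $A$ of finite index. It contains a parabolic, as otherwise $\G$ would preserve a flat by the flat torus theorem.

If $\G$ is not virtually abelian, let $\G_0$ be a normal subgroup of finite index with the largest possible first Betti number. Let $A\subset[\G_0,\G_0]$ be a nontrivial abelian normal subgroup of $\G$ of least rank. The virtually solvable group $\G$ acts irreducibly on $A\otimes\mathbb Q$, hence virtually diagonalizably over $\mathbb C$. If $A$ had no parabolics, it would be a direct factor of a finite index subgroup of $\G$ by~\cite[II.7.1(5)]{BH}. This contradicts the choice of $\G_0$.

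Write $\ell(\g)$ for the infimum of the displacement of $\g$. For finite $\Sigma\subset A$ and $\e>0$ consider the closed convex set
\[
\{x\in X: d(x,ax)\le\ell(a)+\e\ \text{ for all } a\in\Sigma\}.
\]
These sets are nonempty, because projection to an invariant convex set does not increase displacement. They form a filtering family with empty intersection, and $\G$ permutes them. By~\cite[Theorem 1.1]{CL}, the intersection $Z$ of their boundaries at infinity is nonempty and has intrinsic radius $\le\pi/2$. By~\cite[Proposition 1.4]{BL}, $\G$ fixes a point $\zeta$ within angle $\pi/2$ of all of $Z$.

Let $\g$ centralize $A$. If $\ell(\g)=0$, then $\chi(\g)=0$. Otherwise the forward orbits of $\g$ stay within sublinear distance of a ray~\cite{KM}. Its endpoint $\g^+$ lies in $Z$, since $\g$ preserves each of our sets. Hence $\chi(\g)=\ell(\g)\cos\angle(\zeta,\g^+)\ge0$. The same applies to $\g^{-1}$, so $\chi(\g)=0$.
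\end{proof}

We repeat Sections~\ref{sec: flat}--\ref{sec: soul} with this $\zeta$. By Proposition~\ref{prop: flat}(b), the Lipschitz function $\tau=b+\langle p,e\rangle$ is $\G$-invariant, and
\begin{equation}\label{eq: tau}
\tau(\Phi_tx)=\tau(x)-(1-|e|^2)\,t.
\end{equation}
Let $b_\infty$, $\tau_\infty$ be the limits of $b-b(x_i)$ and $\tau-\tau(x_i)$. The first convergence is $C^1$, since $\Hess b$ is bounded. The restriction of $\tau_\infty$ to $F$ is convex and bounded, hence constant. As $\tau_\infty$ is $G$-invariant, it is constant on $\Omega$.

\begin{prop}\label{prop: e}
$|e|<1$.
\end{prop}

\begin{proof}
Choose $R_0\ge1$ that bounds the displacement of a basis of $A$ at all $x_i$. Fix $x=x_i$. Let $A_R=\{a\in A: d(x,ax)\le R\}$, and let $K_R$ be the convex hull of $A_R$ in $A\otimes\R$. For $R\ge R_0$ it is a symmetric convex body.

By volume comparison, $A_{R_0+1}$ is covered by at most $k=k(n,R_0)$ translates of $A_1$. Set $\e=1/(2k+2)$. By the pigeonhole principle there is $R\in[R_0,R_0+1-2\e]$ such that each of these translates that meets $A_{R+2\e}$ also meets $A_R$. Then $A_{R+2\e}\subset A_R+A_1+A_1$, so $K_{R+2\e}\subset 3K_R$.

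Suppose that
\begin{equation}\label{eq: near}
d(\g x,\Phi_tx)<\e\quad\text{for some } t\ge0 .
\end{equation}
Displacements do not increase along the flow, so $\g^{-1}A_R\,\g\subset A_{R+2\e}$. Thus conjugation by $\g^{-1}$ maps $K_R$ into $3K_R$, and its eigenvalues have modulus $\le3$. Its characteristic polynomial is integral, so the eigenvalues lie in a finite set independent of $i$. By Lemma~\ref{lem: zeta}, a fixed power of $\g$ then acts on $A$ in one of finitely many ways. Hence $\chi(\g)$ lies in a finite set independent of $i$. Since $|\chi(\g)-t|<\e$, this bounds $t$ in~\eqref{eq: near} independently of $i$.

Now assume $|e|=1$. As $\tau_\infty$ is constant on $F$, the function $b_\infty$ decreases at unit rate along the ray $y+te$ in $F$. So this ray is the limit of the rays $\Phi_tx_i$. Translations by $te$ commute with $\G$, so they act isometrically, and hence recurrently, on the compact space $E/\bar\G$. Thus for arbitrarily large $t$ there is $\g\in\G$ with $d(\rho(\g)y,y+te)<\e$. Then~\eqref{eq: near} holds for large $i$, a contradiction.
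\end{proof}

\begin{prop}\label{prop: product}
$M$ is diffeomorphic to $N\times\R$, where $N$ is covered by a Euclidean space and contains $B$ as a deformation retract with semiflat normal bundle.
\end{prop}

\begin{proof}
By~\eqref{eq: tau} and Proposition~\ref{prop: e}, the $C^1$-flow $\Phi$ is free and proper on $M$. So $M\cong N\times\R$, where the orbit space $N$ is covered by a horosphere. As usual, $C^1$ manifolds, embeddings and diffeomorphisms may be smoothed.

The function $\tau_\infty$ is constant on $\Omega$ and has nonzero derivative along $\nabla b_\infty$, so $\nabla b_\infty$ is nowhere tangent to $\Omega$. By cocompactness there is $\delta>0$ such that the following holds when $\phi'$ is close to $\phi$ and $i$ is large: $\nabla b$ is nowhere tangent to $\Omega_i$, and no flow segment of length $\le\delta$ joins two distinct points of $\Omega_i$. We may also assume that $\tau$ oscillates on $\Omega_i$ by less than $(1-|e|^2)\delta$, which excludes longer segments. Thus $O$, and hence $B$, embeds in $N$.

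Let $V$ be the restriction of $TY/(T\Omega+\R\nabla b_\infty)$ to $F\cong E$. Since $H$ acts properly on $E$, this $H$-equivariant bundle has an invariant smooth structure, metric and metric connection. The normal bundle of $O$ in $N$ lifts to $V_i=TX/(T\Omega_i+\R\nabla b)$. Over the support of the function $\sigma$ from Lemma~\ref{lem: split}, the convergence gives an isomorphism $f^*V\to f_i^*V_i$. It almost commutes with the finitely many $\g$ for which this support meets its translate. Patching its translates with the weights $\sigma\circ\g^{-1}$ gives an equivariant isomorphism over $U$.

By Proposition~\ref{prop: soul}, the normal bundle of $B$ in $N$ is the sum of $(f^*V)/\G$ and a flat Euclidean bundle, so it is semiflat.
\end{proof}

If $\G$ preserves a horosphere, we may take its center for $\zeta$. Then $\chi=0$, so $e=0$, and $N$ is the quotient of the horosphere. If $N$ is closed, then $N=B$. This proves one direction of Corollary~\ref{cor: horo}.

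\section{Topology at infinity}\label{sec: top}

The next lemma completes the proof of $(1)\Rightarrow(2)$. See~\cite{Gui} for related results on products with $\R$.

\begin{lem}
Let $N$ be a manifold covered by a Euclidean space, and let $B\subset N$ be a closed submanifold of positive dimension whose inclusion is a homotopy equivalence. Then $N\times\R$ is diffeomorphic to the product of $\R$ and the total space of the normal bundle of $B$.
\end{lem}

\begin{proof}
This is clear if $N$ is closed or $\dim N\le2$. Otherwise let $D_0$ be a closed tubular neighborhood of $B$, and extend it to an exhaustion of $N$ by compact connected submanifolds $D_j$. Set $C_j=N\setminus\mathrm{Int}\,D_j$. By excision $H_*(C_0,\partial D_0;\Z_2)=0$, so $C_0$ has no compact components. We arrange the same for all $C_j$. Then the preimages $\tilde C_j\subset\tilde N$ have surjective maps $\pi_0(\tilde C_{j+1})\to\pi_0(\tilde C_j)$.

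These maps are bijective. To see this, let $\mathcal L$ be the local system of all functions $\pi_1(N)\to\Z_2$. The groups $\tilde H^0(\tilde C_j;\Z_2)=H^1(N,C_j;\mathcal L)$ form a direct system of injections with limit $H^1_c(N;\mathcal L)$. By Poincar\'e duality, the map from the first term to the limit is the map $H_{\dim N-1}(D_0;\mathcal L)\to H_{\dim N-1}(N;\mathcal L)$, which is an isomorphism. So all maps in the system are isomorphisms.

Let $W_j$ be the complement in $N\times\R$ of the interior of $D_j\times[-j-1,j+1]$. It is the homotopy pushout of $N\leftarrow C_j\to N$. Its preimage in $\tilde N\times\R$ is therefore homotopy equivalent to the suspension of $\tilde C_j$. This is connected, and its fundamental group depends only on $\pi_0(\tilde C_j)$. Hence all inclusions $W_j\subset W_0$ are $\pi_1$-isomorphisms. Moreover $W_0\simeq D_0\cup_{\partial D_0}N$, so the inclusion of $\partial W_0\cong D_0\cup_{\partial D_0}D_0$ is a homotopy equivalence.

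Siebenmann's open collar theorem~\cite{Sie} says that in dimensions $\ge5$ these two properties imply $W_0\cong\partial W_0\times[0,\infty)$. This proves the lemma for $\dim N\ge4$.

For $\dim N=3$ we use McMillan's method~\cite{McM}. By uniqueness of tubular neighborhoods, it suffices to put each $D_j\times[-j,j]$ inside some tubular neighborhood of $B$. The manifold $N$ is $P^2$-irreducible. Compress $\partial D_j$ in $N$ as long as possible; if $B$ is a surface, the disks can be taken off $D_0$. Each step adds a $2$-handle or deletes a $1$-handle. We end with a compact manifold $K$, bounded by spheres and incompressible surfaces, such that $D_j$ can be isotoped into any neighborhood of the union of $K$ and a finite graph. Add to $K$ the relatively compact components of its complement.

If $B$ is a circle, then $N$ has no closed incompressible surfaces, so $K$ is a union of balls. Suppose $B$ is a surface. Each component of $C_0$ has one end by the above, and each component of $\partial K$ separates because $B$ carries $\pi_1(N)$. So a component of $K$ that misses $B$ has connected boundary, which carries its fundamental group. Such a component is a ball. The remaining component is an interval bundle with core $B$ by~\cite[Theorem 10.6]{Hem}.

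In either case $D_j\times[-j,j]$ can be isotoped into any neighborhood of the union of $B$ and a graph. The pair $(W_0,\partial W_0)$ is $1$-connected, and in dimension four homotopic embeddings of graphs are isotopic. So we can isotope further into $D_0\times[-1,1]$. If $B$ is a surface, all this keeps $B$ fixed. If $B$ is a circle, its image is homotopic, hence isotopic, to $B$ within $D_0\times[-1,1]$. Undoing the isotopies gives the required tubular neighborhood.
\end{proof}

\section{Metrics on semiflat bundles}

Let $E$ be a Euclidean space with a cocompact isometric action of a group $\G$, and let $V\to E$ be an equivariant Euclidean bundle with an invariant metric connection. Given $\eta>0$, we can rescale $E$ so that the curvature of the connection and its covariant derivative have norm $\le\eta$. Let $r$ be the norm on $V$, and let $g_S$ be the round metric on the unit spheres of the fibers, extended by zero on horizontal vectors. Set
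\[
g_0=dr^2+\sinh^2r\;g_S+\cosh^2r\;g_E .
\]
Part (a) below is an equivariant form of Anderson's theorem~\cite{And} for flat bases. It proves $(2)\Rightarrow(1)$ for bundles over flat manifolds.

\begin{lem}\label{lem: anderson}
If $\eta$ is small, then
\begin{enumerate}
\item[(a)] $g_0$ is complete and has bounded nonpositive curvature;
\item[(b)] $\log\cosh r-\alpha$ is convex for each affine function $\alpha$ on $E$ with $|d\alpha|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Split a bivector into parts $\omega_0,\omega_1,\omega_2$ with $0,1,2$ vertical factors. For a flat connection $g_0$ is a warped product over a hyperbolic space, and its curvature on the bivector is
\[
-\tanh^2r\,|\omega_0|^2-|\omega_1|^2-|\omega_2|^2 .
\]
In a radial gauge, the connection changes the structure functions of an orthonormal frame and their first derivatives by $O(\eta)$. This is uniform in $r$, since rotation fields have length $O(\sinh r)$ while unit covectors of $E$ have length $1/\cosh r$. So the curvature tensor changes by $O(\eta)$, and for $r\le1$ so do its derivatives along the fibers.

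The zero section is totally geodesic and flat, and multiplication by $-1$ is an isometry. Hence components with four horizontal entries change by $O(\eta\tanh^2r)$, and those with three by $O(\eta\tanh r)$. For decomposable bivectors the Pl\"ucker relation gives $|\omega_0||\omega_2|\le C|\omega_1|^2$. So the error is $O(\eta)$ times the displayed expression, which proves (a).

For a vector with radial, spherical and horizontal parts $v_r,v_s,v_h$, the Hessian of $\log\cosh r$ equals $|v_r|^2/\cosh^2r+|v_s|^2+\tanh^2r\,|v_h|^2$. The Hessian of $\alpha$ is bounded by $C\eta\tanh r\,|v_h|\,(|v_r|/\cosh r+|v_s|)$. This gives (b).
\end{proof}

The next theorem completes the proofs of Theorem~\ref{main} and Corollary~\ref{cor: horo}. Shrinking the layers of the lower central series at different rates, with equal rates at the expanding end, is taken from~\cite{Shen, BK}. The difference here is that the directions of $E$ do not collapse.

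\begin{thm}
Let $N$ be the total space of a semiflat bundle over a closed infrasolvmanifold. Then $\R\times N$ has a complete metric with $-1\le\sec<0$ in which the slices $\{t\}\times N$ are quotients of horospheres.
\end{thm}

\begin{proof}
We use the notation of Appendix~\ref{app}. Let the bundle over $B=U/\G$ be induced from $V\to E$. The group $\G$ also acts isometrically on $T/K\cong\mathfrak t$, and we replace $E$ by $E\times\mathfrak t$. By Lemma~\ref{lem: hull}(b) there is an equivariant homomorphism $\pi\colon U\to E$, and we replace $E$ by its image. Then $\G$ acts cocompactly on $E$, and $N=(\pi^*V)/\G$.

Let $\mathfrak n=\ker d\pi\supset[\mathfrak u,\mathfrak u]$. By Zariski density, $T$ preserves $\mathfrak n$ and acts orthogonally on $\mathfrak u/\mathfrak n\cong E$, so $\exp\mathfrak t$ acts trivially there. Choose a $T$-invariant splitting $\mathfrak u=\bigoplus_{d\ge1}\mathfrak u_d$ of the lower central series, with $\mathfrak u_1=\mathfrak e\oplus(\mathfrak n\cap\mathfrak u_1)$. Choose a $K$-invariant inner product that makes these summands and the weight spaces of $\mathfrak t$ orthogonal, and agrees on $\mathfrak e$ with that of $E$.

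Let $e_k$ be an adapted orthonormal basis of weight vectors, with $e_k\in\mathfrak u_{d_k}$, and let $\vartheta_k$ be the dual left-invariant forms. Composing the weight of $e_k$ with $E\to\mathfrak t$ gives an affine function $\alpha_k$ on $E$. Rescale $E$ so that Lemma~\ref{lem: anderson} applies to all $\alpha_k$. Set $w_k=d_k^2$ for $e_k\in\mathfrak n$ and $w_k=0$ for $e_k\in\mathfrak e$. For small $\delta>0$ let
\[
\lambda=1+e^{-t},\qquad m=\frac1{1+e^t},\qquad f_k=\lambda\,(\delta m)^{w_k}\,e^{-\alpha_k}\cosh r ,
\]
and give $\R\times\pi^*V$ the metric
\[
g=dt^2+\lambda^2g_0+\sum_{e_k\in\mathfrak n}f_k^2\,\vartheta_k^2 .
\]
Under $\G$ the forms $e^{-\alpha_k}\vartheta_k$ transform by elements of $K$, so $g$ is $\G$-invariant. It is complete, being a Riemannian submersion over the complete manifold $Z=(\R\times V,\,dt^2+\lambda^2g_0)$ whose fibers are orbits of a group of isometries.

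Since $\lambda''/\lambda=-\lambda'/\lambda=m$, the curvature of $Z$ is bounded and is at most $-m^2$. Fix $e_k\in\mathfrak n$ and put $a=1+(w_k-1)(1-m)\ge1$. Then $\partial_t\log f_k=-a$ and $\partial_t^2\log f_k=-(a-1)m$. Let $x$ be tangent to $V$, and let $\beta$ be the derivative of $\log\cosh r-\alpha_k$ along $x$. By Lemma~\ref{lem: anderson}(b), the value of $f_k^{-1}\Hess f_k$ on $c\,\partial_t+x$ is at least
\begin{align*}
&(\beta-ac)^2-(a-1)mc^2+2mc\beta+am|x|^2\\
&\qquad=(\beta-ac+mc)^2+m(1-m)c^2+am(c^2+|x|^2).
\end{align*}
So $f_k^{-1}\Hess f_k\ge m$ on $Z$. Also $\langle\nabla\log f_k,\nabla\log f_l\rangle\ge1-\eta^2\ge\frac12$ for $e_k,e_l\in\mathfrak n$. All these quantities are bounded above.

Suppose first that the forms $\vartheta_k$ were closed, so that $g$ is locally a multiply warped product over $Z$. Take two vectors with components $x,x'$ in $TZ$ and orthonormal fiber coordinates $x_k,x_k'$. By the formulas of~\cite{BO}, their curvature is
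\begin{align*}
R_Z(x,x',x',x)&-\sum_kf_k^{-1}\Hess f_k\,(x_k'x-x_kx',\,x_k'x-x_kx')\\
&-\sum_{k<l}\langle\nabla\log f_k,\nabla\log f_l\rangle\,(x_kx_l'-x_lx_k')^2 .
\end{align*}
Thus the sectional curvature would be bounded and at most $-m^2/2$.

In fact $d\vartheta_k=-\sum_{i<j}c_{ij}^k\,\vartheta_i\wedge\vartheta_j$, where $c^k_{ij}\neq0$ implies $d_k\ge d_i+d_j$ and $\alpha_k=\alpha_i+\alpha_j$. The forms $f_k\vartheta_k$, including those with $e_k\in\mathfrak e$, are orthonormal. So the structure equations of $g$ differ from those of the warped product only by terms with coefficients
\[
c_{ij}^k\,\frac{f_k}{f_if_j}=c_{ij}^k\,\frac{(\delta m)^{w_k-w_i-w_j}}{\lambda\cosh r},\qquad w_k-w_i-w_j\ge2 .
\]
These coefficients and their gradients are $O(\delta^2m^2)$, while the other structure functions can be taken bounded independently of $\delta$. Hence the curvature tensor changes by $O(\delta^2m^2)$. For small $\delta$ the curvature of $g$ is therefore bounded and negative, and it remains to rescale. The $t$-lines are asymptotic as $t\to\infty$, and $-t$ is their Busemann function.
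\end{proof}

\section{On finite generation}\label{sec: fg}

The following example shows that the hypothesis of finite generation in Theorem~\ref{main} is needed. The scheme of repeatedly extracting a root and untwisting it is not new; compare~\cite[Section 6]{Bow} and~\cite{BNS}.

\begin{prop}
There is a complete $4$-manifold with $-1\le\sec<0$ and fundamental group $\Z[\frac12]$.
\end{prop}

\begin{proof}
Write points of the hyperbolic upper half-space $(\mathbf H^3,g_H)$ as $(v,e^t)$ with $v\in\mathbb C$, and set $z=\frac12\log(|v|^2+e^{2t})\ge t$. Let $\ell(t)$ be a decreasing function with $\ell''>0$, equal to $e^{-t}$ near $-\infty$ and to $1+1/\log t$ near $+\infty$. Where $z$ is large we have $\ell^{-1}\Hess\ell\ge c\,(z\log z)^{-2}$ for some $c>0$. Let $J$ be the Killing field rotating $v$. For a function $\kappa(z)$ consider on $\mathbf H^3\times\R$ the metric
\[
g_\kappa=|dx+\kappa J\,ds|^2_{g_H}+\ell^2ds^2 .
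\]
Where $\kappa$ is constant, this is isometric to the untwisted metric $g_H+\ell^2ds^2$, which has bounded negative curvature.

Put $\mu=|\kappa'|+|\kappa''|$. Since $|dz||J|\le1$, the second fundamental form of the slices $s=\mathrm{const}$ and its derivative along them are $O(\mu)$. The form is $J$-invariant, so its normal derivative is $O(\mu^2)$. By the Gauss, Codazzi and Riccati equations, the tangential curvatures are $-1+O(\mu^2)$, the mixed components are $O(\mu)$, and the normal ones are $-\ell^{-1}\Hess\ell+O(\mu^2)$. So the curvature stays bounded and negative if $\kappa$ varies only where $z$ is large and $\mu\le\e/(z\log z)$ for a small $\e$. As $\int^\infty dz/(z\log z)=\infty$, any constant value of $\kappa$ can be brought to zero under this constraint.

Suppose that $\mathbf H^3\times(\R/2^{-k}\Z)$ has a metric that is untwisted outside $P_k=\{z\le z_k\}$. Insert copies of $P_k$ in the untwisted metric over two disjoint half-balls interchanged by $v\mapsto-v$, in such a way that $(v,t,s)\mapsto(-v,t,s+2^{-k-1})$ is an isometry. For large $z$ the quotient metric has the form $g_\kappa$ with $\kappa$ constant. Bring $\kappa$ to zero over a long interval ending at some $z_{k+1}$.

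Then $P_k$ embeds isometrically in $P_{k+1}$ at distance $\ge1$ from its boundary, inducing multiplication by $2$ on $\pi_1\cong\Z$. The union of the $P_k$, rescaled, is the required manifold.
\end{proof}

\appendix
\section{Lemmas on polycyclic groups}\label{app}

Let $\G$ be torsion free and virtually polycyclic. We use the following facts from~\cite{Bau}. The group $\G$ is Zariski dense in a real algebraic group $U\rtimes T$, its algebraic hull. Here $U$ is unipotent of dimension equal to the Hirsch length of $\G$, and $T$ is reductive with abelian identity component. Nilpotent normal subgroups of $\G$ lie in $U$. The affine action of $\G$ on $U$ is free, proper and cocompact. The quotient $B=U/\G$ is an infrasolvmanifold, and every closed infrasolvmanifold with fundamental group $\G$ is diffeomorphic to it.

Let $\mathfrak u$ be the Lie algebra of $U$. Write $T=\exp(\mathfrak t)\rtimes K$, where $K$ is compact and $\mathfrak t$ is the Lie algebra of the maximal split torus.

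\begin{lem}\label{lem: hull}
\begin{enumerate}
\item[(a)] Every flat real vector bundle over $B$ is isomorphic, as a vector bundle, to a flat Euclidean one.
\item[(b)] For every isometric action of $\G$ on a Euclidean space $E$ there is an equivariant map $U\to E$ that is a homomorphism for some choice of origin in $E$.
\item[(c)] Let $\Delta$ be a nilpotent normal subgroup such that $\G/\Delta$ acts properly and cocompactly by isometries on a Euclidean space $\bar E$. Then $U$ is an equivariant principal bundle over $\bar E$ for the Malcev completion $L_\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a real representation $W$ of $\G$, consider the Zariski closure of $\G$ in $(U\rtimes T)\times GL(W)$. Its unipotent radical maps onto $U$, and has dimension at most the Hirsch length~\cite[Lemma 4.36]{Rag}. So the closure is $U\rtimes T'$, where $T'=\exp(\mathfrak t')\rtimes K'$ is again reductive with abelian identity component.

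(a) The flat bundle is the quotient by $\G$ of $(U\rtimes T')\times_{T'}W$, so it depends only on the action of $T'$ on $W$. Scaling $\mathfrak t'$ to zero deforms this action to one that factors through $K'$. The resulting bundle is flat with holonomy in $K'$.

(b) Apply the above to the usual linear representation of $\Iso(E)$. Unipotent isometries are translations, so $U$ acts on $E$ by translations. The reductive group $T'$ fixes a point, and the orbit map of this point is as required.

(c) The group $L_\Delta$ is the Zariski closure of $\Delta$, so it is normal in $U\rtimes T$. Since $\G/\Delta$ is virtually abelian, $U/L_\Delta$ is abelian and is centralized by the identity component of $T$. Thus a finite index subgroup of $\G/\Delta$ acts as a lattice of translations on both $U/L_\Delta$ and $\bar E$. Take an affine isomorphism that matches the two lattices, and average it over the finite quotient to make it equivariant.
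\end{proof}

\begin{thebibliography}{HIJKW}

\bibitem[AB]{AB} S.~Adams and W.~Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann. \textbf{312} (1998).

\bibitem[And]{And} M.~T.~Anderson, \emph{Metrics of negative curvature on vector bundles}, Proc. Amer. Math. Soc. \textbf{99} (1987).

\bibitem[BL]{BL} A.~Balser and A.~Lytchak, \emph{Centers of convex subsets of buildings}, Ann. Global Anal. Geom. \textbf{28} (2005).

\bibitem[Bau]{Bau} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology \textbf{43} (2004).

\bibitem[Bel]{Bel} I.~Belegradek, \emph{Topology of open nonpositively curved manifolds}, arXiv:1306.1256.

\bibitem[BK]{BK} I.~Belegradek and V.~Kapovitch, \emph{Classification of negatively pinched manifolds with amenable fundamental groups}, Acta Math. \textbf{196} (2006).

\bibitem[BO]{BO} R.~L.~Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969).

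\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{Discrete parabolic groups}, J. Differential Geom. \textbf{38} (1993).

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BNS]{BNS} E.~Bru\`e, A.~Naber and D.~Semola, \emph{Fundamental groups and the Milnor conjecture}, Ann. of Math. \textbf{201} (2025).

\bibitem[BS]{BS} M.~Burger and V.~Schroeder, \emph{Amenable groups and stabilizers of measures on the boundary of a Hadamard manifold}, Math. Ann. \textbf{276} (1987).

\bibitem[CL]{CL} P.-E.~Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010).

\bibitem[CM]{CM} P.-E.~Caprace and N.~Monod, \emph{Fixed points and amenability in non-positive curvature}, Math. Ann. \textbf{356} (2013).

\bibitem[CFG]{CFG} J.~Cheeger, K.~Fukaya and M.~Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. \textbf{5} (1992).

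\bibitem[Fuk]{Fuk} K.~Fukaya, \emph{Collapsing Riemannian manifolds to ones with lower dimension II}, J. Math. Soc. Japan \textbf{41} (1989).

\bibitem[FY]{FY} K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992).

\bibitem[Gui]{Gui} C.~R.~Guilbault, \emph{Products of open manifolds with $\R$}, Fund. Math. \textbf{197} (2007).

\bibitem[HI]{HI} E.~Heintze and H.-C.~Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. \textbf{12} (1977).

\bibitem[Hem]{Hem} J.~Hempel, \emph{$3$-manifolds}, Ann. of Math. Studies 86, Princeton, 1976.

\bibitem[HIJKW]{HIJKW} J.~Hou, H.~Izeki, R.~Ji, A.~Karlsson and Y.~Wu, \emph{Torsion subgroups and fixed-point rigidity in CAT(0) geometry}, arXiv:2603.26158.

\bibitem[JW]{JW} R.~Ji and Y.~Wu, \emph{On ends of finite-volume noncompact manifolds of nonpositive curvature}, Invent. Math. (2024).

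\bibitem[KLR]{KLR} Y.~Kamishima, K.~B.~Lee and F.~Raymond, \emph{The Seifert construction and its applications to infranilmanifolds}, Quart. J. Math. \textbf{34} (1983).

\bibitem[KM]{KM} A.~Karlsson and G.~A.~Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. \textbf{208} (1999).

\bibitem[McM]{McM} D.~R.~McMillan, Jr., \emph{Cartesian products of contractible open manifolds}, Bull. Amer. Math. Soc. \textbf{67} (1961).

\bibitem[Rag]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[She]{Shen} Z.~Shen, \emph{On complete Riemannian manifolds with collapsed ends}, Pacific J. Math. \textbf{163} (1994).

\bibitem[Sie]{Sie} L.~C.~Siebenmann, \emph{On detecting open collars}, Trans. Amer. Math. Soc. \textbf{142} (1969).

\bibitem[Tus]{Tus} W.~Tuschmann, \emph{Collapsing, solvmanifolds and infrahomogeneous spaces}, Differential Geom. Appl. \textbf{7} (1997).

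\bibitem[Wei]{Wei} A.~Weinstein, \emph{Almost invariant submanifolds for compact group actions}, J. Eur. Math. Soc. \textbf{2} (2000).

\end{thebibliography}
\end{document}
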